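\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\htwo}{{\mathbb H^2}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cX}{{\mathcal X}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\G{{\Gamma}}
\def\O{{\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness of the Saddle Towers with four ends]{Uniqueness of the Saddle Towers\\ with four ends in $\htwo\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Saddle Towers of Morabito and Rodr\'\i guez are the only properly embedded minimal surfaces in $\htwo\times\R$, invariant by a vertical translation $T$, whose quotient by $T$ is connected and has exactly four ends, all of vertical Scherk type. No assumption is made on the genus. This is the counterpart in $\htwo\times\R$ of the theorem of Meeks and Wolf on Scherk's singly periodic surfaces.
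\end{abstract}
\maketitle

\section{Introduction}

The singly periodic minimal surfaces of H. F. Scherk~\cite{S} replace the intersection line of two vertical planes of $\R^3$ by a row of handles. In the quotient by their period they have genus zero and four ends asymptotic to flat annuli, known as Scherk-type ends. H. Karcher~\cite{K} extended this family to any even number of ends, and J. P\'erez and M. Traizet~\cite{PT} showed that his Saddle Towers exhaust the embedded examples of genus zero. For four ends much more is true. W. H. Meeks and M. Wolf~\cite{MW} proved that Scherk's surfaces are the only connected examples, whatever the genus, and Y. Bi~\cite{Bi} has recently removed the periodicity assumption.

\medskip

In $\htwo\times\R$, F. Morabito and M. M. Rodr\'\i guez~\cite{MR} obtained {\it Saddle Towers} by conjugating Jenkins-Serrin graphs over equilateral polygons. Those with four ends come from rhombi and form a 2-parameter family. When the period diverges, they converge to horizontal catenoids (found independently by J. Pyo~\cite{P}) or to the Scherk graph over an ideal square.

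Both limits have since been characterized. L. Hauswirth, B. Nelli, R. Sa Earp and E. Toubiana~\cite{HNST} proved that the horizontal catenoids are the only complete connected examples with finite total curvature and two vertical planar ends. Pyo and Rodr\'\i guez~\cite{PR} proved that the Scherk graph is the only one with total curvature $-2\pi$; see J. Castro-Infantes and Rodr\'\i guez~\cite{CRo} for the next values of the total curvature. The proofs of these two characterizations rest on Alexandrov reflection in horizontal slices, which cannot be started on a periodic surface. As far as we know, no uniqueness theorem was available for the Saddle Towers themselves, even in genus zero.

\medskip

In this paper we classify the examples with four ends, of any genus. The precise meaning of a vertical Scherk-type end is given in Definition~\ref{def:end}.

\begin{theorem}\label{th:main}
Let $T$ be a vertical translation, and let $M$ be a connected, properly embedded minimal surface in $(\htwo\times\R)/T$ with four ends, all of vertical Scherk type. Then the lift of $M$ to $\htwo\times\R$ is a Saddle Tower. If $M$ has genus $g$, it is the Saddle Tower of a rhombus with edges of length $|T|/(2g+2)$.
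\end{theorem}

In other words, there is no other periodic way of desingularizing two vertical planes.

\begin{corollary}\label{cor}
Given $g\geqslant 0$ and $T$, the surfaces of genus $g$ in Theorem~\ref{th:main} form a single 1-parameter family, up to isometries. All of them have horizontal planes of symmetry. If $T$ is the least vertical period of the lift, then $g=0$.
\end{corollary}

With six or more ends there are other examples: Castro-Infantes and J. M. Manzano~\cite{CM} constructed Alexandrov-embedded ones of genus one. We do not know whether periodicity can be removed from Theorem~\ref{th:main}, as in~\cite{Bi}.

\medskip

Meeks and Wolf deform the flat structures given by the Weierstrass representation, which does not exist in $\htwo\times\R$. From their proof we only borrow the first step, due to H. Rosenberg, which provides two vertical planes of symmetry (Section~\ref{sec:four}). We then show that certain 1-parameter families of Saddle Towers foliate a region of the space of tangent planes modulo translations (Sections~\ref{sec:towers} and~\ref{sec:foliation}). Each family defines a function on $M$, which selects at every point the Saddle Tower tangent to $M$ there. In Section~\ref{sec:proof} we see that the symmetries of $M$ produce exactly as many saddle points of this function as its topology allows. This forces a monotonicity along the symmetry curves, and the two planes of symmetry give opposite conclusions.

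The comparison of a surface with a family of tangent models follows the idea of J. A. G\'alvez and P. Mira~\cite{GM} for spheres. The count of saddle points was suggested by the index arguments for point charges along a line of X. Duan~\cite{Du} and G. Oliveira~\cite{O}.

\section{Preliminaries}\label{sec:pre}

We denote by $t$ the coordinate in $\R$, and by $\tau=|T|$ the length of $T$. Given an oriented geodesic $\G\subset\htwo$, we use Fermi coordinates $(x,s)$, where $x$ is the signed distance to $\G$. The metric of $\htwo\times\R$ is
\[
dx^2+c^2ds^2+dt^2,\qquad c=\cosh x .
\]
By a {\it translation} we mean a map $(x,s,t)\mapsto(x,s+s_0,t+t_0)$. We write $(N_x,N_s,N_t)$ for the components of a unit normal $N$ in the frame $\partial_x,\partial_s/c,\partial_t$.

\subsection{Vertical Scherk-type ends}
A graph $s=f(x,t)$ is minimal when
\begin{equation}\label{eq:mse}
{\rm div}\left(\frac{c^2\,\nabla f}{W}\right)=0,\qquad W=\sqrt{1+c^2|\nabla f|^2},
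\end{equation}
where the operators are the Euclidean ones in $(x,t)$. The solutions $h(x)$ independent of $t$ describe vertical planes, and for them $c^2h'/W$ is a constant $\mu$. The plane crosses $\G\times\R$ if and only if $|\mu|<1$.

\begin{definition}\label{def:end}
{\rm An end in $(\htwo\times\R)/T$ is of {\it vertical Scherk type} when it is the normal graph over $(\gamma\times\R)/T$, for a geodesic ray $\gamma$, of a function which tends to zero in $C^1$ at infinity. The endpoint of $\gamma$ in $\partial_\infty\htwo$ is the {\it ideal point} of the end.}
\end{definition}

\begin{lemma}\label{lem:end}
Let $E$ be a minimal end of vertical Scherk type whose ideal point is not an endpoint of $\G$, say with $x\to+\infty$ on $E$. For $x$ large, $E$ is a graph $s=f(x,t)$, and there is a unique vertical plane $s=h(x)$ such that
\[
f-h=A\,e^{-(2+\kappa)x}\cos\frac{2\pi(t-t_0)}{\tau}+O\big(e^{-(2+\kappa+\varepsilon)x}\big),
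\qquad \kappa=\sqrt{1+\frac{4\pi^2}{\tau^2}}-1,
\]
for some $A\geqslant0$, $t_0\in\R$, $\varepsilon>0$. The expansion can be differentiated. The constant $\mu$ of $h$ is the mean value of $c^2f_x/W$ on every large circle $\{x=\mbox{constant}\}$.
\end{lemma}

\begin{proof}
Geodesics with a common ideal endpoint are asymptotic, so $E$ is eventually a graph with $f\to\sigma\in\R$ and $c|\nabla f|\to0$. The barriers $\pm Ce^{-\gamma x}$ and Schauder estimates give $f-\sigma=O(e^{-\gamma x})$, with all derivatives, for each $\gamma<2$. By~\eqref{eq:mse} the mean value $\mu$ does not depend on $x$. Let $h$ be the plane with constant $\mu$ and limit $\sigma$.

Then $f-h$ solves a linear equation which differs from $u_{xx}+2u_x+u_{tt}=0$ by exponentially small coefficients. The decaying modes of the latter equation are $e^{-2x}$, which is absent by the choice of $\mu$, and $e^{-(1+\sqrt{1+k^2})x}e^{ikt}$ with $0\neq k\in\frac{2\pi}\tau\Z$. The expansion follows by separation of variables.
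\end{proof}

We call $h$ the {\it asymptotic plane} of $E$. It is the only vertical plane at distance $o(e^{-x})$ from $E$, so it does not depend on $\G$.

\subsection{Saddle Towers and the Scherk graph}\label{subsec:known}
Consider a convex rhombus in $\htwo$ with edges of length $\ell$, and the minimal graph over it with boundary values $\pm\infty$ alternately. By~\cite[Section 3]{MR}, its conjugate surface extends by reflections in horizontal slices to a properly embedded minimal surface of vertical period $2\ell$, the {\it Saddle Tower} of the rhombus. Its quotient has genus zero and four ends of vertical Scherk type. The diagonals of the rhombus lie in the graph, and they correspond to curves of the same lengths in two vertical planes of symmetry.

Let $\zeta=t+iy$ be a local conformal coordinate on a minimal surface, whose real part is the height, and write $N_t=\tanh\omega$. The induced metric is $\cosh^2\omega\,|d\zeta|^2$, and
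\begin{equation}\label{eq:sinh}
\Delta\omega=\sinh\omega\cosh\omega .
\end{equation}
The horizontal curves $\{t=\mbox{constant}\}$ have geodesic curvature $|\omega_t|/\cosh\omega$ in $\htwo$; see~\cite[Section 2]{HNST}. The function $\omega$ determines the surface up to an isometry, by~\cite[Theorem 6]{HST}.

We call $d_0$ the distance from the center of the regular ideal square to its sides, so that $\sinh d_0=1$ and $\cosh d_0=\sqrt2$. The {\it Scherk graph} $\Sigma$ is the minimal graph over this square with boundary values $\pm\infty$ alternately~\cite{CR}. It has total curvature $-2\pi$. By~\cite{HR} it is conformally $\mathbb C$, with $t={\rm Re}\,z^2$, and $N_t\to0$ at infinity.

\subsection{Saddle points of continuous functions}
We will use the following formula from Morse-Rad\'o theory; see D. Hoffman, F. Mart\'\i n and B. White~\cite{HMW}.

\begin{theorem}\label{th:rado}
Let $F$ be a continuous function on a closed surface $\overline M$, with finitely many local extrema, all of them strict. Suppose that near any other point $q$ the level set $\{F=F(q)\}$ consists of $2v(q)\geqslant2$ arcs starting at $q$, and that $F-F(q)$ has alternating signs in the sectors between them. Then $v=1$ except at finitely many points, and
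\[
\sum_q\big(v(q)-1\big)=\#\{\mbox{local extrema}\}-\chi(\overline M).
\]
\end{theorem}

\section{Minimal surfaces with four Scherk-type ends}\label{sec:four}

In this section we describe the symmetries and the Gauss map of a surface $M$ as in Theorem~\ref{th:main}. By the maximum principle with vertical planes, $M$ projects into the interior of the convex hull of the ideal points of its ends.

\begin{lemma}
The four ideal points are distinct.
\end{lemma}

\begin{proof}
There are at least three of them, since $M$ is not a vertical plane. Suppose that two ends have the same ideal point $\xi$. Take $\G$ ending at $\xi$, where $s\to+\infty$, and such that the other two ideal points are the endpoints of $\{s=0\}$. The flux of the Killing field $\partial_s$ through each end at $\xi$ is $\tau$.

Each of the other two ends lies strictly below the plane $s=h(x)$ which joins its ideal point to $\xi$, and this plane has $\mu=-1$. By the maximum principle, the far part of the end also lies below the plane with the same ideal point and $\mu=-1+\varepsilon$, for some $\varepsilon>0$. By Lemma~\ref{lem:end}, its flux is greater than $-\tau$. So the total flux is positive, which is impossible.
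\end{proof}

The ideal quadrilateral defined by these points has two orthogonal axes of symmetry which cross its sides. From now on they are $\G=\{x=0\}$ and $\G'=\{s=0\}$. We call $(s',x')$ the Fermi coordinates of $\G'$, where $s'$ is the distance to $\G'$. The sides of the quadrilateral are $\{s=\pm\sigma\}$ and $\{x'=\pm\sigma'\}$, with
\begin{equation}\label{eq:lambert}
\sinh\sigma\,\sinh\sigma'=1 .
\end{equation}
The planes $\G\times\R$ and $\G'\times\R$ are flat, and we call their intersection the {\it axis}. Every statement below has a twin, obtained by exchanging $\G$ and $\G'$.

\begin{proposition}\label{prop:sym}
$M$ is symmetric with respect to $\G\times\R$ and $\G'\times\R$. The half $M\cap\{s\geqslant0\}$ is a graph $s=f(x,t)$, with $N_s\neq0$ for $s>0$. Its domain is the cylinder $(\G'\times\R)/T$ minus $n\geqslant1$ disjoint discs, which are symmetric about the axis and have boundaries of positive curvature. In particular $M$ has genus $n-1$.
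\end{proposition}

\begin{proof}
A vertical circle outside the convex hull misses $M$ and generates the first homology of the ambient space. Hence $M$ separates. Let $\O$ be the side which contains the far points of $(\G'\times\R)/T$.

Take a geodesic $\gamma$ orthogonal to $\G'$ at a point with $|x|<\sigma'$, and its Fermi coordinates $(x^*,s^*)$, with $\G'=\{s^*=0\}$. On each side of $\gamma$ there are two ends, on which $s^*$ tends to opposite values, and far from $\gamma$ the region $\O$ lies between them. Fix $\delta>0$. It follows that, for $r\geqslant\delta$, the reflection in $\{s^*=r\}$ maps $\overline\O\cap\{s^*>r\}$ into $\O$, outside a compact set independent of $r$. So Alexandrov's method applies. A first contact, in the interior or at the boundary, would make $M$ symmetric about $\{s^*=r\}$, which its ends forbid.

Letting $\delta\to0$, and arguing also from the other side, we get that $M$ is symmetric about $\G'\times\R$. Moreover $M\cap\{s\geqslant0\}$ is a graph in the direction of the Killing field $\partial_{s^*}$, and the Jacobi function $\langle N,\partial_{s^*}\rangle$ has no zeros in $\{s>0\}$. By Hopf's lemma its conormal derivative does not vanish on $M\cap\{s=0\}$. Along $\gamma\times\R$ the field $\partial_{s^*}$ is parallel, so there this derivative is a principal curvature of $M$, up to sign. As $\gamma$ is arbitrary, the closed curves in $M\cap\{s=0\}$ have nonzero curvature. They bound convex discs, which are the complement of the domain of $f$ because this domain is connected.

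Finally, the twin argument describes the other side of $M$ as $\{|x'|<f'(s',t)\}$ for a function $f'$. Hence each disc is symmetric about the axis.
\end{proof}

We call $Q=M\cap\{x\geqslant0,s\geqslant0\}$. It is a punctured disc, whose boundary consists of $2n$ convex arcs $A_1,B_1,\ldots,A_n,B_n$ (cyclically ordered), with $A_i\subset\{s=0\}$ and $B_i\subset\{x=0\}$. Their endpoints lie on the axis, and we call them {\it vertices}. We orient $M$ by the normal $N$ pointing into $\O$, so $N=(cf_x,-1,cf_t)/W$ in the interior of $Q$. The {\it center} of $A_i$ is its point with $N=\partial_x$, where $x$ attains its maximum value $X_i$ on $A_i$. The centers and their mirror images are the only points of $M$ with $N=\pm\partial_x$.

In the hyperboloid model, with coordinates $(c\cosh s,\sinh x,c\sinh s)$, write the unit normal of the asymptotic plane of the end of $Q$ as $(\eta,\mu,-\mu')$. Here $\mu$ is the constant of Lemma~\ref{lem:end}, $\mu'$ is its twin, and $\mu^2+\mu'^2=1+\eta^2$. The fluxes on $Q$ of the three horizontal Killing fields give
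\begin{equation}\label{eq:flux}
\mu\tau=\int_A\cosh x,\qquad \mu'\tau=\int_B\cosh s,\qquad \eta\tau=\int_A\sinh x-\int_B\sinh s,
\end{equation}
where $A=\cup A_i$, $B=\cup B_i$, and we integrate with respect to arc length. If $\mu<1$, the asymptotic plane meets $\G$ at $s=s_0$, where
\begin{equation}\label{eq:s0}
\tanh s_0=-\eta/\mu',\qquad \cosh s_0=\mu'/\sqrt{1-\mu^2},
\end{equation}
and $\sigma-s_0$ only depends on $\mu$.

\begin{definition}
{\rm At the points where $N\neq\pm\partial_x$, the {\it Gauss map} is $\cG=(\a,m)$, where
\[
m=c\,N_x,
\]
and $\a\in\R/2\pi\Z$ is such that $(-cN_s,N_t)$ is a positive multiple of $(\cos\a,\sin\a)$.}
\end{definition}

The Gauss map is invariant by translations, and $x$ and $\cG$ determine $N$. The vectors tangent to the level curves of $x$ satisfy that $(ds,dt)$ is parallel to $(\sin\a,\cos\a)$. In the interior of $Q$ we have $m=c^2f_x/W$ and $\tan\a=f_t$, so $\cG\to(0,\mu)$ at the end.

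On each half of $A_i$ we have $\a=\pm\pi/2$, and $m$ increases from $0$ at the vertex to $\cosh X_i$ at the center. On $B_i$ we have $m=0$, and $\a$ runs monotonically over $[-\pi/2,\pi/2]$. We denote by $\rho(\a)$ the radius of curvature of $B_i$. Since $M$ is minimal, $m/x\to1/\rho$ as we approach $B_i$.

\begin{lemma}\label{lem:open}
Near each point $q$ of its domain, in normal coordinates $\xi$ on $M$,
\[
\cG-\cG(q)=L\,\nabla P+O(|\xi|^d),
\]
where $P\neq0$ is a homogeneous harmonic polynomial of degree $d\geqslant2$, and $L$ is a linear isomorphism which only depends, continuously, on $x(q)$ and $N(q)$. In particular $\cG$ is open, and its local degrees $\pm(d-1)$ all have the same sign.
\end{lemma}

\begin{proof}
Let $Z$ be the translation invariant unit vector field, defined near $q$, whose Gauss map is the constant $\cG(q)=(\a,m)$. It is normal to the level surfaces of a function $F=\varphi(x)-s\cos\a+t\sin\a$. These surfaces are minimal, because ${\rm div}\,Z=\partial_x(cZ_x)/c=0$. One of them is tangent to $M$ at $q$. It does not agree with $M$ near $q$, since $M\cap\{x=0\}$ is not invariant by a 1-parameter group of translations.

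Hence $F|_M-F(q)=P+O(|\xi|^{d+1})$, with $P$ as stated. To first order $N-Z$ is a negative multiple of $\nabla(F|_M)$, and for fixed $x$ the map $N\mapsto\cG$ is a local diffeomorphism.
\end{proof}

\begin{lemma}\label{lem:range}
\begin{enumerate}
\item In the interior of $Q$ we have $0<m<\max_i\cosh X_i$.
\item $X_i<d_0$ for every $i$. In particular $m<\sqrt2$.
\item Each value $(\a,m)\neq(0,\mu)$, with $|\a|<\pi/2$ and $0<m<\min_i\cosh X_i$, is taken by $\cG$ on $Q$ at least once and at most $n$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
At the end, $m$ tends to its own mean value on the large circles. So its supremum and infimum on $Q$ are attained. By Lemma~\ref{lem:open} they are attained only on $\partial Q$, which gives {\it (1)}.

Suppose $X_i\geqslant d_0$, and let $t_i$ be the height of the center of $A_i$. The twin of {\it (1)} says that $f'(s',t_i)$ increases with $s'\geqslant0$. Hence $M$ misses $\{|x'|<d_0,\ t=t_i\}$. Let $M_0$ be the part of the lift of $M$ where $|x'|<d_0$ and $t_i<t<t_i+\tau$. Since $\sigma'>X_i\geqslant d_0$, its closure is compact and its boundary lies in $\{|x'|=d_0\}$. Also $|s|<\sigma<d_0$ on $M_0$, by~\eqref{eq:lambert}.

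Let $u$ be the function which defines $\Sigma$, equal to $-\infty$ on the sides $\{|x'|=d_0\}$ and to $+\infty$ on the sides $\{|s|=d_0\}$. Then $u-t$ has an interior maximum on $M_0$, which contradicts the maximum principle. This proves {\it (2)}.

Remove from $Q$ small neighborhoods of the end and of the centers. By the description of $\cG$ on $\partial Q$, the image of the remaining boundary winds $n$ times around a value as in {\it (3)}. We conclude by Lemma~\ref{lem:open}.
\end{proof}

\section{Saddle Towers with four ends}\label{sec:towers}

In this section we arrange the Saddle Towers in 1-parameter families with constant~$\mu$, and we study their limits.

Consider a Saddle Tower $S$ in the quotient by its period $\tau=2\ell$. Section~\ref{sec:four} applies to it with $n=1$. Let $a$ and $b$ be the heights of the arcs $A$ and $B$, so $a+b=\tau$. The harmonic function $t$ has zero conormal derivative on $\partial Q$ and period $\tau$ around the end. Hence $\zeta=t+iy$ maps $Q$ conformally onto the half-cylinder $\{y\geqslant0\}$, with $A=[-a,0]$, $B=[0,b]$, and $N_t=1$ at $\zeta=0$.

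Extend $\omega$ evenly in $y$. It tends to zero as $|y|\to\infty$. The curvature does not vanish at the vertices, so $\omega=-\frac12\log|\zeta|+O(1)$ at $0$, and $\omega=\frac12\log|\zeta-b|+O(1)$ at $b$. By the maximum principle, these properties determine the solution of~\eqref{eq:sinh}. Therefore $\omega$ vanishes on the lines $t=-a/2$ and $t=b/2$, and it is positive in the strip between them. In this strip it increases with $a$ and with $b$, and
\begin{equation}\label{eq:green}
0<\omega\leqslant\frac12\log\left|\frac{\zeta+a}{\zeta}\right| .
\end{equation}
Along $\partial Q$ the horizontal speed is $|\sinh\omega|$. Thus the value of $x$ at the center of $A$ is
\begin{equation}\label{eq:X}
X=\int_{-a/2}^0\sinh\omega(t,0)\,dt\leqslant\frac a2 .
\end{equation}

The numbers $a,b$ determine $S$ up to a vertical translation, and we write $S=S(a,b)$. By uniqueness and elliptic estimates, $S(a,b)$ depends continuously on $(a,b)$, smoothly on compact sets. All the pairs $a,b>0$ occur. Indeed, for fixed $\ell$ the heights $a,b$ depend continuously on the rhombus, they are bounded by the lengths of its diagonals, and either diagonal can be made arbitrarily short.

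\begin{lemma}\label{lem:family}
If $a\leqslant b$, then $\eta\leqslant0$. For every $b>0$ and $\lambda\in(0,1/\sqrt2]$ there is a unique $a\in(0,b]$ such that $S(a,b)$ has $\mu=\lambda$. It depends continuously on $(b,\lambda)$, it equals $b$ for $\lambda=1/\sqrt2$, and
\begin{equation}\label{eq:ratio}
a\leqslant\lambda\tau\leqslant2\sqrt2\,a .
\end{equation}
\end{lemma}

\begin{proof}
If $a\leqslant b$, the maximum principle gives $\omega(t,y)\geqslant\omega(-t,y)$ for $0<t<a/2$. The arc length on $\partial Q$ is $\cosh\omega\,dt$, so $\eta\leqslant0$ by~\eqref{eq:flux}. If $a=b$, then $\eta=0$ and $\mu=\mu'$, whence $\mu=1/\sqrt2$. From~\eqref{eq:flux}, \eqref{eq:X}, $\cosh\omega\leqslant1+|\sinh\omega|$ and $\cosh X<\sqrt2$, we get
\[
a\leqslant\mu\tau\leqslant\sqrt2\,(a+2X)\leqslant2\sqrt2\,a .
\]
So $\mu$, which is continuous by~\eqref{eq:flux}, tends to zero with $a$. It remains to see that, for fixed $b$, we have $\mu(a)<\mu(\tilde a)$ whenever $a<\tilde a$ and $\mu(\tilde a)<1$.

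The horizontal curve $\gamma=\{t=b/2\}$ leaves $\G$ orthogonally. It has arc length $y$ and curvature $k(y)=|\omega_t(b/2,y)|$, and $k(y)e^y$ is integrable. In the hyperboloid model its unit normal satisfies $\mathbf n'=k\gamma'$, and $\mu=\langle\mathbf n(\infty),e\rangle$, where $e$ is the unit normal of $\G$. Thus $\mu$ is a functional of $k$. As $\omega$ increases with $a$, we have $k<\tilde k$.

Interpolate linearly between $\tilde k$ and $k$. A variation $\dot k$ rotates the part of the curve beyond $\gamma(y)$ about that point, so
\[
\dot\mu=\pm\int_0^\infty\dot k(y)\,\det\big(\gamma(y),\mathbf n(\infty),e\big)\,dy ,
\]
with a fixed sign. As long as $|\mu|<1$, the vectors $\mathbf n(\infty),e$ span a spacelike plane. Then $\det(p,\mathbf n(\infty),e)$ does not vanish, and has the same sign for all $p\in\htwo$. Taking as $p$ the point where the limit geodesic crosses $\G$, we see that $\dot\mu$ has the sign of $\dot k$. Hence $\mu$ decreases strictly when we go from $\tilde k$ to $k$.
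\end{proof}

For fixed $\lambda\in(0,1/\sqrt2]$, we denote by $S_b$ the Saddle Tower given by Lemma~\ref{lem:family}, and by $X_b,\rho_b$ its quantities $X,\rho$. The function $\rho_b(\a)$ is even, by the horizontal symmetry. We call {\it poles} the values $(0,\pm\lambda)$ and $(\pi,\pm\lambda)$ of $(\a,m)$.

\begin{lemma}\label{lem:hodograph}
The Gauss map of $S_b/T$ is a diffeomorphism onto the cylinder $\{|m|<\cosh X_b\}$ minus the poles.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:range}, $\cG$ maps the interior of $Q$ into $\{|\a|<\pi/2,\ 0<m<\cosh X_b\}$, and takes each value different from $(0,\lambda)$ exactly once. The value $(0,\lambda)$ is omitted. Otherwise $\cG$, being open, would take some nearby value a second time near the end. We know that $\cG$ is injective on $\partial Q$, and the two reflections act by $\a\mapsto\pi-\a$ and $m\mapsto-m$. So $\cG$ is bijective, and then $d=2$ everywhere in Lemma~\ref{lem:open}.
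\end{proof}

We define the {\it profile} of $S_b$ as $\cX_b=x\circ\cG^{-1}$. It is odd in $m$. On $\{m>0\}$ we extend it by $+\infty$ at the poles, and by $X_b$ where $m\geqslant\cosh X_b$. This gives a continuous function with values in $(0,+\infty]$, which depends continuously on $(b,\lambda)$ because $\cG$ is injective.

\begin{lemma}\label{lem:limits}
Fix $\lambda$, and consider the profiles on $\{m>0\}$.
\begin{enumerate}
\item If the period of $S_b$ is smaller than that of $S_{\tilde b}$, then $\cX_b<\cX_{\tilde b}$ in a punctured neighborhood of each pole.
\item Outside any given neighborhood of the poles we have $\cX_b\leqslant Cbm$, for some constant $C$ and all small $b$.
\item As $b\to+\infty$, we have $X_b\to d_0$. Given points of $S_b$ at which $x\geqslant0$ is bounded, translate them vertically to height zero. Then the surfaces subconverge smoothly near those points to a vertical translate of $\Sigma$, or of its reflection $\Sigma^-$ in a slice, or to a vertical plane on which $m=0$ or $m=\sqrt2$.
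\end{enumerate}
\end{lemma}

\begin{proof}
Consider the first Fourier coefficient $\phi(y)$ of $\omega$ on the strip. As $\omega>0$, it satisfies $\phi''=(1+4\pi^2/\tau^2+O(e^{-y}))\,\phi$ for large $y$, so it decays exactly as $e^{-(1+\kappa)y}$. Since $y-x$ is bounded, we get $A\neq0$ in Lemma~\ref{lem:end}. Therefore the vector
\[
\mathbf v=(m-\lambda,\,cN_t)
\]
has length comparable to $e^{-\kappa x}$ on the end of $S_b$, and to $e^{-\tilde\kappa x}$ on the end of $S_{\tilde b}$, with $\tilde\kappa<\kappa$.

For fixed large $x$, use $\mathbf v$ as a coordinate for $N$. The disc $|\mathbf v|\leqslant Ce^{-\kappa x}$ contains the normals of this end of $S_b$ at that value of $x$, and no normal of $S_{\tilde b}$. At its center $\cX_{\tilde b}\circ\cG=+\infty$. So $\cX_{\tilde b}\circ\cG>x$ on the whole disc, which proves {\it (1)}.

Let $b\to0$. By~\eqref{eq:ratio} we may assume that $a/b$ has a positive limit. After rescaling by $1/b$, the function $\omega$ converges to the Green function of a strip. So the surfaces converge smoothly on compact sets to a singly periodic Scherk surface of $\R^3$. Its Gauss map is a diffeomorphism from the quotient onto the sphere minus the four normals at the ends, and these correspond to the poles by~\eqref{eq:flux}. Hence, for some $K$, the part $\{|x|\leqslant Kb\}$ of $S_b$ takes all the values of $\cG$ outside the given neighborhood, and on it $|x|\leqslant Cb|m|$. With~\eqref{eq:X}, this gives {\it (2)}.

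Let $b\to+\infty$. Then $a\to+\infty$ by~\eqref{eq:ratio}. The function $\omega_\Sigma$ of the Scherk graph is a positive solution of~\eqref{eq:sinh} on the $\zeta$-plane, with the same singularity at $0$, and it tends to zero at infinity. By the maximum principle $\omega\leqslant\omega_\Sigma$ on the strip and $\omega\to\omega_\Sigma$. So $X_b\to d_0$ by~\eqref{eq:X}, and $\sigma$ remains bounded by~\eqref{eq:lambert}.

The horizontal curves of $Q$ are monotone in $x$ and in $s$, so $y$ is bounded where $x$ is bounded. If the chosen points stay at bounded $\zeta$-distance from a vertex, the limit is $\Sigma$ or $\Sigma^-$. Otherwise $\omega\to0$ near them, and the limit is a vertical plane. This plane is orthogonal to $\G$, or it is orthogonal to $\G'$ at $x=d_0$. This proves {\it (3)}.
\end{proof}

The Gauss maps of $\Sigma$ and $\Sigma^-$ are limits of injective maps, and Lemma~\ref{lem:open} also holds for them. Hence they are diffeomorphisms onto disjoint open subsets of $\{\sin\a\neq0\}$. On these sets we define the profile $\cX_\infty=x\circ\cG^{-1}$, which is the limit of $\cX_b$.

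\section{A foliation by Saddle Towers}\label{sec:foliation}

In this section $\lambda\in(0,1/\sqrt2]$ is fixed. We prove that the profiles $\cX_b$ increase with $b$, and that they sweep out all the tangent planes of $M$.

\begin{definition}\label{def:inside}
{\rm A point $q\in Q$ with $x(q)>0$ is {\it inside}, {\it on} or {\it outside} $S_b$ when
\[
w=x-\cX_b\circ\cG
\]
is respectively negative, zero or positive at $q$. At the center of $A_i$ we use the sign of $X_i-X_b$. At a point of $B_i$ we use the sign of $\lim w/x=1-\rho_b(\a)/\rho(\a)$. We extend these notions to $M$ by symmetry, and we use them also for $\Sigma$ and $\Sigma^-$.}
\end{definition}

At the center of $A_i$ the sign of $X_i-X_b$ is that of $X_i-\cX_b(\a,\cosh X_i)$, for every $\a$. It follows that being inside and being outside are open conditions in $q$, $b$ and $\lambda$. Remark that $q$ is on $S_b$ exactly when a translate of $S_b$ is tangent to $M$ at $q$, with the same normal, and with the same curvature if $x(q)=0$.

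\begin{lemma}\label{lem:local}
Let $S$ be one of the surfaces $S_b,\Sigma,\Sigma^-$, and suppose that the lift of $M$ is not a translate of $S$. Let $q\in M$ be on $S$. Near $q$, the points on $S$ form $2v\geqslant2$ arcs starting at $q$, and the sectors between them are alternately inside and outside. If $q$ is a vertex or a center, then $v\geqslant2$.
\end{lemma}

\begin{proof}
Translate $S$ so that it is tangent to $M$ at $q$. Then $M$ is a normal graph over $S$ of a function $u=P+O(|\xi|^{d+1})$, where $P\neq0$ is a homogeneous harmonic polynomial of degree $d\geqslant2$.

Assume first $N(q)\neq\pm\partial_x$. Then $w$ is a smooth function of $(x,N)$ which vanishes on $S$. Its differential in $N$ is not zero, because $\nabla x\neq0$ on $S$. Passing from $S$ to $M$ changes $x$ by $O(|u|)$, and $N$ by $-\nabla u+O(|u|+|\nabla u|^2)$. Therefore
\[
w=\partial_eP+O(|\xi|^d),\qquad e\neq0 .
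\]
The harmonic polynomial $\partial_eP$ is a product of $d-1$ distinct real linear forms. This proves the lemma if $x(q)\neq0$, with $v=d-1$.

If $x(q)=0$, the second fundamental forms agree at $q$, so $d\geqslant3$. The function $w$ vanishes on $\{x=0\}$, and we get the conclusion for $w/x$ with $v=d-2$. At a vertex $u$ is even in two orthogonal directions, so $d\geqslant4$.

Assume now that $q$ is a center. In orthonormal coordinates $\xi$ at $q$ for $(s,t)$, write $M$ and $S$ as graphs $x=X+\varphi(\xi)$ and $x=X+\tilde\varphi(\xi)$. The Hessians at $0$ are diagonal, say with entries $(p_1,p_2)$ and $(\tilde p_1,\tilde p_2)$. Both have trace $\tanh X$ by minimality, and $p_2,\tilde p_2<0$ by the convexity of the arcs. So $p_1,\tilde p_1>0$, and $N$ is a local coordinate on both surfaces.

Let $\hat w$ be the difference between the values of $x$ on $M$ and on $S$ at equal $N$. It has the sign of $w$: as functions of $(x,N)$, both vanish exactly on the image of $S$, and they have the same sign when $N=\partial_x$. If $d=2$, then
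\[
2\hat w=\left(\frac1{p_1}-\frac1{\tilde p_1}\right)N_s^2+\left(\frac1{p_2}-\frac1{\tilde p_2}\right)N_t^2+\ldots,
\]
and the two coefficients have opposite signs, so $v=2$. If $d\geqslant3$, the point of $S$ with the same normal as $\xi\in M$ is $\xi+({\rm Hess}\,\varphi(0))^{-1}\nabla P+O(|\xi|^d)$. Then
\[
\hat w=P-\xi\cdot\nabla P+O(|\xi|^{d+1})=(1-d)P+O(|\xi|^{d+1}),
\]
and $v=d$.
\end{proof}

The next lemma will replace the maximum principle for $w$. We call $\Phi=\cG_S^{-1}\circ\cG$ the map which matches the points of $M$ and $S$ with the same Gauss map.

\begin{lemma}\label{lem:monotone}
In the situation of Lemma~\ref{lem:local}, let $D\subset Q$ be a domain where $w>0$, with no center in its closure. Consider the arcs of $\partial D$ on which $w=0$, oriented as the boundary of $D$. Along them,
\[
d\big(s-s\circ\Phi,\ t-t\circ\Phi\big)=\theta\,(\sin\a,\cos\a),
\]
where the 1-form $\theta$ has a fixed sign and vanishes only at isolated points.
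\end{lemma}

\begin{proof}
By the proof of Lemma~\ref{lem:local}, $dw\neq0$ on these arcs except at isolated points. At a point with $dw\neq0$, translate $S$ so that it is tangent to $M$. By Lemma~\ref{lem:open}, the differentials of the two Gauss maps are $LH$ and $LH_S$, where $H,H_S$ are symmetric and trace-free. Hence $d\Phi=H_S^{-1}H$ commutes with the rotation $J$ of angle $\pi/2$. So $V-d\Phi(V)=zV$ for a complex number $z$, and
\[
dw(V)=dx(zV),\qquad d(s-s\circ\Phi,\,t-t\circ\Phi)(V)=(ds,dt)(zV).
\]
If $V$ is the oriented tangent to $\partial D$, then $dx(zV)=0$ and $dx(JzV)=dw(JV)>0$. Thus $zV$ is a positive multiple of $-J\nabla x$. Finally, $(ds,dt)(J\nabla x)$ is a multiple of $(\sin\a,\cos\a)$ by a nowhere vanishing factor.
\end{proof}

\begin{proposition}\label{prop:nested}
If $b<\tilde b$, then every point of $S_b$ is inside $S_{\tilde b}$. Consequently $X_b<X_{\tilde b}$, $\rho_b<\rho_{\tilde b}$, and $\cX_b<\cX_{\tilde b}$ on $\{m>0\}$ minus the poles.
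\end{proposition}

\begin{proof}
We say that a pair $b<\tilde b$ is {\it nested} if it satisfies the statement. We put a tilde on the quantities of $S_{\tilde b}$. Fix a small closed disc $V\subset\{|\a|<\pi/2,\ 0<m<1\}$ centered at $(0,\lambda)$.

\medskip
{\it Step 1: If $\tau<\tilde\tau$ and $\cX_b<\cX_{\tilde b}$ on $\partial V$, then $\cX_b<\cX_{\tilde b}$ on the punctured disc.}
Take $M=S_b/T$ and $S=S_{\tilde b}$. By Lemma~\ref{lem:limits}, the set $D=\{w>0\}\cap\cG^{-1}(V)$ is relatively compact, and $w=0$ on its boundary. If $D$ is not empty, Stokes' theorem gives $\int_{\partial D}d(t-t\circ\Phi)=0$. This contradicts Lemma~\ref{lem:monotone}, since $\cos\a>0$ on $V$. So $w\leqslant0$, and then $w<0$ by Lemma~\ref{lem:local}.

\medskip
{\it Step 2: A nested pair has $\tau<\tilde\tau$.}
By Lemma~\ref{lem:limits} we have $\tau\leqslant\tilde\tau$. Suppose $\tau=\tilde\tau$, and place the two surfaces so that their holes in $\G\times\R$ are concentric. These holes have two axes of symmetry, and $\rho_b<\rho_{\tilde b}$. Hence the hole of $S_b$ is contained in that of $S_{\tilde b}$, and $\mu'<\tilde\mu'$ by~\eqref{eq:flux}.

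Both surfaces have $\mu=\lambda$, and $s_0,\tilde s_0\geqslant0$ by Lemma~\ref{lem:family} and~\eqref{eq:s0}. So $s_0<\tilde s_0$, again by~\eqref{eq:s0}. This gives $\sigma<\tilde\sigma$, and $\sigma'>\tilde\sigma'$ by~\eqref{eq:lambert}.

Now write the halves $\{x\geqslant0\}$ as graphs $x'=f'$ and $x'=\tilde f'$. We have just seen that $f'\geqslant\tilde f'$ on the boundary of the domain of $\tilde f'$ and at infinity. By the maximum principle the inequality holds everywhere. At the centers it says $X_b\geqslant X_{\tilde b}$, which is false for a nested pair.

\medskip
{\it Step 3: Conclusion.}
The set of all pairs $b<\tilde b$ is connected. The part of $Q$ where $\cG$ is not in the interior of $V$ is compact, so Steps 1 and 2 show that the nested pairs form an open subset. They also form a closed subset: in a limit pair no point of $S_b$ is outside $S_{\tilde b}$, and then none is on $S_{\tilde b}$, by Lemma~\ref{lem:local}. Finally, for fixed $\tilde b$ and small $b$ the pair is nested, by item {\it (2)} of Lemma~\ref{lem:limits} and Step 1.
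\end{proof}

\begin{proposition}\label{prop:cover}
Every point of $M$ is inside $S_b$ for $b$ large enough.
\end{proposition}

\begin{proof}
Let $K\subset Q$ be the closed set of points which are not inside any $S_b$. Suppose that $K$ is not empty. It contains no center, since $X_i<d_0=\lim X_b$.

Take $q\in K$. The points of $S_b$ with Gauss map $\cG(q)$ have bounded $x$, so they subconverge as in item {\it (3)} of Lemma~\ref{lem:limits}. The limit surface is not a plane. If $x(q)>0$, this is because $0<m(q)<\sqrt2$. If $x(q)=0$, it is because $\rho_b(\a(q))$ is bounded. Hence $\sin\a(q)\neq0$, the function $w=x-\cX_\infty\circ\cG$ is smooth near $q$, and near $q$ the set $K$ consists of the points which are not inside $\Sigma$ or $\Sigma^-$.

By Lemma~\ref{lem:local}, $K$ contains a component $D$ of $\{w>0\}$. On $\overline D$ the function $\sin\a$ has a fixed sign. The boundary of $D$ is made of arcs where $w=0$ and of subarcs of the $A_i$. Consider the function
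\[
\psi=s-s\circ\Phi
\]
along the oriented boundary. On the arcs of the first kind it is strictly monotone, always in the same sense, by Lemma~\ref{lem:monotone}. On those of the second kind it vanishes, since $\Phi$ commutes with the reflection in $\{s=0\}$.

So no boundary curve of $D$ is closed, and each of them tends to the end of $Q$ in both directions. But there $x\circ\Phi=x\to+\infty$, so $\psi$ tends to $\sigma-d_0$ in both directions. This is a contradiction.
\end{proof}

\section{Uniqueness of the Saddle Towers}\label{sec:proof}

In this section we prove Theorem~\ref{th:main}. We suppose that the lift of $M$ is not a Saddle Tower, so Lemma~\ref{lem:local} applies to every $S_b$. For $\lambda\in(0,1/\sqrt2]$ and $q\in M$ we define
\[
\b_\lambda(q)=\inf\{b>0\ |\ q\mbox{ is inside }S_b\}.
\]
It is finite by Proposition~\ref{prop:cover}. By Proposition~\ref{prop:nested}, $q$ is inside, on or outside $S_b$ according to whether $\b_\lambda(q)<b$, $\b_\lambda(q)=b$ or $\b_\lambda(q)>b$. Hence $\b_\lambda(q)$ is continuous in $(q,\lambda)$. By Lemma~\ref{lem:limits}, it vanishes exactly when $\cG(q)$ is a pole.

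At any other point, the level set of $\b_\lambda$ is described by Lemma~\ref{lem:local}. The reflections of $M$ preserve $\b_\lambda$, so they cannot exchange two adjacent sectors. This has the following consequences along $\partial Q$.
\begin{itemize}
\item $\b_\lambda$ is not constant on any subarc.
\item At an interior point of an arc $A_i$ or $B_i$, the restriction of $\b_\lambda$ to $\partial Q$ has a local extremum if $v=2$, and does not if $v=1$.
\item At a vertex with $v=2$, the function $\b_\lambda$ increases along one of the two arcs starting there and decreases along the other.
\end{itemize}

\begin{lemma}\label{lem:count}
If $\lambda\neq\mu$, then the restriction of $\b_\lambda$ to $\partial Q$ has exactly $2n$ local extrema: the center of each $A_i$, and one interior point of each $B_i$.
\end{lemma}

\begin{proof}
First we see that each $B_i$ has an interior point with $v\geqslant2$. Otherwise $\b_\lambda$ is strictly monotone along $B_i$. The radius of curvature of $B_i$ is $\rho(\a)=\rho_{b(\a)}(\a)$, where $b(\a)$ is the value of $\b_\lambda$. As $\rho_b(\a)$ is even in $\a$ and strictly increasing in $b$, the difference $\rho(\a)-\rho(-\a)$ has a fixed strict sign for $0<\a<\pi/2$. But both endpoints of $B_i$ are on the axis, so
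\[
\int_{-\pi/2}^{\pi/2}\rho(\a)\sin\a\,d\a=0,
\]
a contradiction.

These points and their mirror images give $2n$ points of $M$ with $v\geqslant2$. The centers and their mirror images give another $2n$, and the vertices another $2n$. Thus $\sum(v-1)\geqslant6n$.

On the other hand, let $\overline M$ be the closed surface obtained by adding four points to $M$, so $\chi(\overline M)=4-2n$. Since $\lambda\neq\mu$, the Gauss map does not tend to a pole at the ends, and $\b_\lambda\to+\infty$ there. Hence $\arctan\b_\lambda$ is continuous on $\overline M$. Its only local extrema are the four ends and the zeros of $\b_\lambda$. By Lemma~\ref{lem:range}, there are at most $4n$ zeros. Theorem~\ref{th:rado} gives
\[
\sum(v-1)\leqslant4+4n-(4-2n)=6n .
\]
So $v=2$ at the $6n$ points above, and $v=1$ at all the other points. The lemma follows from the three properties stated before it.
\end{proof}

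Maxima and minima alternate along $\partial Q$. Hence, for $\lambda\neq\mu$, one of the following holds.
\begin{enumerate}[(I)]
\item On each half of each $A_i$, the function $\b_\lambda$ is non-decreasing from the vertex to the center. On each $B_i$, it attains its maximum at a vertex.
\item On each half of each $A_i$, the function $\b_\lambda$ is non-increasing from the vertex to the center. On each $B_i$, it attains its minimum at a vertex.
\end{enumerate}

\begin{lemma}\label{lem:type}
Property {\rm (I)} holds for every $\lambda\in(0,1/\sqrt2]$.
\end{lemma}

\begin{proof}
Both properties are closed in $\lambda$, so one of them also holds for $\lambda=\mu$ if this value is in the interval. They exclude each other, since $\b_\lambda$ is not constant on any subarc. By connectedness, it suffices to rule out (II) for small $\lambda$.

Let $\lambda\to0$ and consider $S_1=S(a,1)$. Then $a\to0$ by~\eqref{eq:ratio}, and $X\to0$ by~\eqref{eq:X}. So $\b_\lambda>1$ at all the centers of $M$. The curvature of the arc $B$ of $S_1$ at $\a=0$ is $|\omega_t(1/2,0)|$, which tends to zero by~\eqref{eq:green}. So $\b_\lambda<1$ at the point of $B_i$ with $\a=0$. But (II) implies that the minimum of $\b_\lambda$ on $\partial Q$ is attained at a center.
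\end{proof}

We now take $\lambda=1/\sqrt2$, so that $S_b=S(b,b)$. This family does not change when we exchange $\G$ and $\G'$. Write $\b=\b_\lambda$, and let $\b'$ be its twin function. At a vertex, the two arcs of $\partial Q$ have the same curvature, because $M$ is minimal. Both $\b$ and $\b'$ select there the surface $S_b$ with that curvature at its vertices. Hence $\b=\b'$ at the vertices.

Let $q$ be an endpoint of $B_1$ at which $\b|_{B_1}$ attains its maximum $b$, and let $Y$ be the maximum of $s$ on $B_1$. By (I), we have $\rho\leqslant\rho_b$ on $B_1$, and equality does not hold on any subarc. Therefore
\[
Y=\int_0^{\pi/2}\rho(\a)\sin\a\,d\a<\int_0^{\pi/2}\rho_b(\a)\sin\a\,d\a=X_b ,
\]
where the last equality holds because the arcs $A$ and $B$ of $S(b,b)$ are congruent.

For the twin construction, $B_1$ plays the role of an arc $A_i$, and its center is the point where $s=Y$. By the twin of Lemma~\ref{lem:type}, the value of $\b'$ at that point is at least $\b'(q)=b$. By Definition~\ref{def:inside} and Proposition~\ref{prop:nested}, this means
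\[
Y\geqslant X_b ,
\]
a contradiction.

Hence the lift of $M$ is a Saddle Tower $S(a,b)$. It has one hole in $\G'\times\R$ for each period $a+b=2\ell$, and $M$ has $n=g+1$ such holes. So $|T|=2\ell(g+1)$. This proves Theorem~\ref{th:main}.

Conversely, the Saddle Tower of any rhombus with edges of length $|T|/(2g+2)$ has genus $g$ and four ends in the quotient by $T$. These rhombi form a 1-parameter family, and Corollary~\ref{cor} follows.

\end{document}
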